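\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\cl}{c_{\rm loc}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}
\title{On the admissible wave speeds for the scalar Kolmogorov ecological equation with the Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semi-wavefronts of the equation $u_t=u_{xx}+uG(K*u)$ are known to exist for speeds $c\ge 2\sqrt{\max G}$ and to be absent for $c<2\sqrt{G(0)}$. We study the interval which the Allee effect opens between these numbers. For every kernel, we lower the first threshold strictly, and we show that no smaller threshold works for all kernels at once. For temporal kernels and unimodal $G$, we replace both thresholds with optimal ones (existence requires a mild condition). Finally, we show that there is in general no existence criterion of the form $c\ge c_*$: for every $G$ with the Allee effect, the set of admissible speeds can have arbitrarily many components, and on a fixed interval it can approximate any closed set.
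\end{abstract}
\end{frontmatter}

\section{Introduction and main results}
\subsection{Travelling waves and the Allee effect}
The scalar Kolmogorov ecological equation
\begin{equation}\label{eq}
u_t=u_{xx}+u\,G(K*u),\qquad (K*u)(t,x)=\int_{\R_+\times\R}u(t-s,x-y)\,K(ds,dy),
\end{equation}
models a population whose per capita growth rate responds to an average of the density over space and past time. It includes the delayed and nonlocal KPP-Fisher equations and the diffusive Gopalsamy-Ladas model \cite{GL}. Throughout, $K$ is a Borel probability measure on $\R_+\times\R$, and $G:\R_+\to\R$ is continuous and satisfies
\begin{equation}\label{Mo}
G(u)(1-u)>0,\qquad u\ne1.
\end{equation}
We call $K$ \emph{spatial} if it is carried by $\{s=0\}$ and \emph{temporal} if it is carried by $\{y=0\}$.

A \emph{semi-wavefront} with speed $c\ge0$ is a solution $u=\phi(x+ct)$ whose profile is positive, bounded and $C^2$, with $\phi(-\infty)=0$ and $\liminf_{t\to+\infty}\phi(t)>0$. The profile solves
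\begin{equation}\label{pr}
\phi''-c\phi'+\phi\,G(N*\phi)=0,\qquad (N*\phi)(t)=\int_\R\phi(t-s)\,N(ds),
\end{equation}
where $N=N_c$ is the image of $K$ under the map $(s,y)\mapsto y+cs$. Let $\CC$ denote the set of speeds of all semi-wavefronts, and put
\[
G^*=\max G,\qquad c_-=2\sqrt{G(0)},\qquad c_+=2\sqrt{G^*}.
\]
Has\'ik, Kopfov\'a, N\'ab\v elkov\'a and Trofimchuk \cite[Theorem 1]{HKNT}, extending \cite{BNPR,HWF,HK}, proved that
\begin{equation}\label{old}
[c_+,\infty)\subset\CC\subset[c_-,\infty).
\end{equation}
They assumed that $N_c$ has a density depending continuously on $c$ and that $G$ has finite lower one-sided derivatives at $0$ and $1$. This determines $\CC$ unless the Allee effect is present, that is, unless $G(0)<G^*$. In the latter case, we know of no results about the speeds in $[c_-,c_+)$ except for the local equation \cite{HR} and its perturbations by small delays, cf.\ \cite{Ai}.

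\subsection{On the existence of semi-wavefronts}
For $c\ge c_-$, let $\lambda(c)\le\mu(c)$ be the roots of $z^2-cz+G(0)=0$. As $t\to-\infty$, the ratio $\phi'/\phi$ tends to one of them. We call a semi-wavefront \emph{pushed} if $c>c_-$ and this limit is $\mu(c)$. Some of our statements use the condition
\begin{equation}\tag{B}
\inf G>-\infty,\qquad\text{or}\qquad 0\in\operatorname{supp}N_c\ \text{ for each }c>0.
\end{equation}
The second alternative holds, for instance, whenever $(0,0)\in\operatorname{supp}K$.

\begin{thm}\label{T1}
The inclusions \eqref{old} hold for all $G$ and $K$ as above. If $G(0)<G^*$, then $[c^*,\infty)\subset\CC$ for some $c^*<c_+$. Under {\rm(B)}, the set $\CC$ is closed, and one can take for $c^*$ the largest speed of a pushed semi-wavefront, or $c^*=c_-$ if there is no such wave.
\end{thm}
Thus, in the presence of the Allee effect, the threshold $c_+$ is not sharp for any kernel.

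\subsection{On the optimal thresholds for temporal kernels}
Let $\cl$ be the minimal speed for the local equation $u_t=u_{xx}+uG(u)$. By Theorem \ref{T1}, $\cl<c_+$ if $G(0)<G^*$. Next, let $c_\infty$ be the least $c\ge c_-$ for which the quadratic form
\[
Q_c(z)=\int_\R\Big(\mu(c)^2z'(s)^2+\big(c^2/4-G(e^s)\big)z(s)^2\Big)ds,\qquad z\in C^1_0(\R),
\]
is non-negative. This is well defined, because $Q_c$ is continuous and increasing in $c$ and $Q_{c_+}\ge0$. We call $G$ \emph{unimodal} if, for some $u^*$, it is non-decreasing on $[0,u^*]$ and non-increasing on $[u^*,\infty)$.

\begin{thm}\label{T2}
Let $G$ be unimodal with $G(0)<G^*$, and let $K$ be temporal. Then $\CC\subset[c_\infty,\infty)$. If {\rm(B)} holds, or if $K$ is a single discrete delay, then also $[\cl,\infty)\subset\CC$. Both constants are optimal: $\CC=[\cl,\infty)$ when there is no delay, and every $c>c_\infty$ belongs to $\CC$ for some temporal kernel satisfying {\rm(B)}.
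\end{thm}

As an example, take the Gopalsamy-Ladas rate $G(u)=(1-u)(1+du)$. It has the Allee effect for $d>1$, with $c_-=2$ and $c_+=(d+1)/\sqrt d$. Put $B=(d-1)/\sqrt d$. By \cite{HR} and Subsection \ref{quad},
\begin{equation}\label{ex}
\cl=\begin{cases}2,&d\le2,\\ (d+2)/\sqrt{2d},&d>2,\end{cases}\qquad
c_\infty=\begin{cases}2,&B\le1,\\ \big(3\sqrt{B^2+8}-B\big)/4,&B>1.\end{cases}
\end{equation}
So, for $1<d\le2$ and any discrete delay, semi-wavefronts exist if and only if $c\ge2$. For $d=8$, the thresholds $2$ and $3.18$ in \eqref{old} are replaced with the optimal values $c_\infty\approx2.20$ and $\cl=2.5$.

\subsection{On the non-existence of an exact speed threshold}
One would like to have $\CC=[c_*,\infty)$ in general. For the Mackey-Glass type equation without sub-tangency, this was proved for monotone birth functions in \cite{TPT}, and for a class of unimodal ones with small delays in \cite{HKNT2}. Both papers ask whether it always holds for that equation; see also \cite{Ai}. For \eqref{eq}, the property fails for \emph{every} growth rate with the Allee effect.

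\begin{thm}\label{T3}
Let $G(0)<G^*$. For each finite set $E\subset(\cl,c_+)$ and each $\eps>0$, there are $\tau\geq0$ and a continuous, even, positive probability density $k$ such that, for $K=\delta_\tau(ds)\,k(y)dy$,
\[
E\subset\CC\subset\big\{c:\operatorname{dist}\big(c,E\cup[c_+,\infty)\big)<\eps\big\}.
\]
If $E=\emptyset$, one can take $\tau=0$.
\end{thm}
Hence $\CC$ can have arbitrarily many components. Moreover, every closed set $S$ with $[c_+,\infty)\subset S\subset[\cl,\infty)$ is a Hausdorff limit of speed sets for the given $G$. If $\cl=c_-$, these limits are therefore \emph{exactly} the closed sets allowed by \eqref{old}. The case $E=\emptyset$ shows that $c_+$ is the best existence threshold valid for all kernels, or even for all spatial ones.

The proof of Theorem \ref{T3} exploits the dependence of $N_c$ on $c$. Gaps also occur without this dependence.

\begin{thm}\label{T4}
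There are a bounded $G\in C^\infty$ satisfying \eqref{Mo} and a spatial kernel with a smooth, even, compactly supported density such that $2\in\CC$ and $5/2\notin\CC$.
\end{thm}

We leave open whether (B) can be dropped from Theorems \ref{T1} and \ref{T2}, and what the best non-existence threshold over all kernels is when $\cl>c_-$. Nor do we decide whether $\CC$ is connected for specific kernels such as the Gaussian.

Several of our tools have known sources. The approximation on bounded intervals follows \cite{BNPR}, and the separate treatment of delayed and advanced mass in Lemma \ref{bound} is adapted from \cite{HK,HKNT}. The barrier in Lemma \ref{barr} is a test function of Hadeler and Rothe \cite{HR}. The oscillation pattern in Lemma \ref{disc} is familiar from \cite{HT}.

\section{Some auxiliary results}
We regard \eqref{pr} as an equation with independent data $\DD=(c,G,N)$, where $N$ is a probability measure on $\R$. We always write
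\[
v=N*\phi,\qquad w=\phi'/\phi.
\]
With $a=G(v)$, the function $w$ satisfies
\begin{equation}\label{ric}
w'=cw-w^2-a(t).
\end{equation}

\begin{lem}\label{R}
Let $a$ be continuous and $0\le c\le\bar c$, and let $w$ solve \eqref{ric} on the intervals named below.
\begin{itemize}
\item[{\rm(R1)}] If $a\ge g>0$ on $[t,t+T]$, where $T=\pi\sqrt{2/g}$, then $w(t)\ge\gamma:=g/(2\bar c)$.
\item[{\rm(R2)}] If $a\le c^2/4$ on $[t_1,t_2]$ and $w(t_1)\ge c/2$, then $w\ge c/2$ on $[t_1,t_2]$.
\item[{\rm(R3)}] If $\eta>0$, then $a\ge c^2/4+\eta$ cannot hold on a closed interval of length $\pi/\sqrt\eta$.
\item[{\rm(R4)}] There is $\omega=\omega(\bar c,A)$ such that $a\ge-A$ on $[t_1,t_2]$ implies
\[
\min\{-\omega,w(t_2)\}\le w\le\max\{\omega,w(t_1)\}\quad\text{on }[t_1,t_2].
\]
If also $t_2-t_1\ge1$, then $w(t_1)\ge-\omega$ and $w(t_2)\le\omega$.
\item[{\rm(R5)}] If $a(-\infty)=G(0)$, then $c\ge c_-$ and $w(-\infty)\in\{\lambda(c),\mu(c)\}$. If also $a\ge G(0)$ on $(-\infty,t_1]$, then $w\le\mu(c)$ there.
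\end{itemize}
\end{lem}
\begin{proof}
In (R1), once $w<\gamma$ we have $w'\le-w^2-g/2$, which forces blow-up within time $T$. For (R2) and (R3), write \eqref{ric} as $w'=-(w-c/2)^2+c^2/4-a$. For (R4), choose $\omega\ge2$ so that $w'\le-w^2/2$ whenever $|w|\ge\omega$.

In (R5), the inequality $c\ge c_-$ follows from (R3), and $w$ is bounded near $-\infty$ by (R4). Near $-\infty$, each level other than $\lambda(c),\mu(c)$ is crossed in one direction only. So $w(-\infty)$ exists, and it must be one of these roots. Finally, if $a\ge G(0)$, then $w'<0$ whenever $w>\mu(c)$, so such a value would give $w(-\infty)>\mu(c)$. \qed
\end{proof}

Since $v(-\infty)=0$, (R5) gives $\CC\subset[c_-,\infty)$. By (R1), $\sup v\ge1$ for each semi-wavefront. By (R2), pushed semi-wavefronts have speeds $c<c_+$.

An \emph{$\infty$-profile} is a positive bounded solution of \eqref{pr} on $\R$ with $\phi(-\infty)=0$. For $L<\infty$, an \emph{$L$-profile} is a function $\phi\in C(\R)$ which solves \eqref{pr} on $[-L,L]$, is constant on each of the two complementary half-lines, and satisfies
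\[
\phi>0\ \text{ on }(-L,L],\qquad \phi'(L)=0,\qquad \phi\le1\ \text{ on }(-\infty,0].
\]
For $c>0$, let $r(c)\in(0,\infty]$ be the time at which the solution of $\dot z=z^2-cz+G^*$, $z(0)=0$, reaches $c/2$. This time depends continuously on $(c,G^*)$, it is infinite for $c\ge c_+$, and $r(c)\ge c/(2G^*)$.

\begin{lem}\label{bound}
Let $\phi$ be an $L$-profile, $L\le\infty$, and let $0<c\le\bar c$.
\begin{itemize}
\item[{\rm(i)}] If $G\ge-A$, $N([-R,R])\ge1/2$ and $L\ge R+1$, then $\phi\le8e^{\omega(\bar c,A)R}$.
\item[{\rm(ii)}] If $0<r<\min\{r(c),L\}$ and $\nu=N([-r,r])>0$, then $\phi\le12e^{cr/2}/\nu$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that $M=\sup\phi>1$. There are points $t_0$ with $\phi(t_0)\ge M/2$, $v(t_0)\le2$ and $|w(t_0)|$ arbitrarily small. Indeed, if $L<\infty$, take a maximum point $t_0\in(0,L]$; there $\phi'=0$ and $\phi''\le0$, so $v\le1$. If $L=\infty$, take a maximum point of $\phi(t)-\eps\sqrt{1+t^2}$ with $\eps$ small.

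In case (i), (R4) gives $|w|\le\omega$ on $[-L+1,L]$. Hence $2\ge v(t_0)\ge Me^{-\omega R}/4$.

In case (ii), we have $-w'\le w^2-cw+G^*$. If $|w(t_0)|$ is small enough, the definition of $r(c)$ gives $w\le c/2$ on $[t_0-r,t_0]$. So $\phi\ge m:=Me^{-cr/2}/2$ on this interval, and we must show that $m\nu\le6$. If $N([0,r])\ge\nu/2$, this follows from $v(t_0)\le2$.

Otherwise $N([-r,0])\ge\nu/2$. Assume that $m\nu>6$, and let $t_1<t_0-r$ be the last point before $t_0$ where $\phi=m/3$. On $[t_1,t_0-r]$ we have $v\ge m\nu/6>1$, so $w'\ge cw-w^2$. Comparison backwards from $t_0-r$ yields
\[
w(t)\le\frac{c}{1+e^{c(t_0-r-t)}},\qquad \int_{t_1}^{t_0-r}w\,dt\le\log2 .
\]
Thus $\phi(t_1)\ge m/2$, a contradiction. \qed
\end{proof}

\begin{lem}\label{edge}
Let $\phi\le M$ be an $L$-profile, with $M\ge1$ and $0<c\le\bar c$. Suppose that $G\ge-A$ on $[0,M]$, $G\ge g>0$ on $[0,1/2]$, and $MN(\R\setminus[-R,R])\le1/4$. With $T,\gamma,\omega$ as in Lemma \ref{R}, put $\sigma=e^{-\omega(R+T)}/4$.
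\begin{itemize}
\item[{\rm(i)}] If $L=\infty$, then $w\ge\gamma$ wherever $\phi\le\sigma$. In particular, $\phi$ takes the value $\sigma$ exactly once and is a semi-wavefront.
\item[{\rm(ii)}] If $T+1\le L<\infty$ and $\phi\le\sigma$ on $(-\infty,0]$, then $w\ge\gamma$ on $(-L,0]$.
\end{itemize}
\end{lem}
\begin{proof}
In case (i), $\phi(t)\le\sigma$ and (R4) imply that $\phi\le1/4$ on $[t-R,t+R+T]$. So $v\le1/2$ on $[t,t+T]$. In case (ii), we similarly get $\phi\le1/4$ on $(-\infty,R+T]$ and $v\le1/2$ on $(-\infty,T]$. In both cases (R1) applies. \qed
\end{proof}

Consider now a family $\DD_\theta=(c_\theta,G_\theta,N_\theta)$, $\theta\in[0,1]$. Here $c_\theta>0$ is continuous, $G_\theta(u)$ is jointly continuous and satisfies \eqref{Mo}, and $N_\theta$ is weakly continuous (so the measures $N_\theta$ are tight). Let $r_\theta$ be the time $r(c_\theta)$ computed for $G_\theta$. We call the family \emph{regular} if
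\[
\inf_{\theta,u}G_\theta(u)>-\infty,\qquad\text{or}\qquad N_\theta\big((-r_\theta,r_\theta)\big)>0\ \text{ for every }\theta.
\]
The mass of an open interval is lower semicontinuous in $\theta$. Hence, for a regular family, Lemma \ref{bound} gives a common bound $M>1$ for all $L$-profiles with large $L$. The same bound is valid for the truncated rates $G_\theta(\min\{u,M\})$. Truncation therefore does not change these profiles, and \emph{we may assume that the $G_\theta$ are uniformly bounded}. Lemma \ref{edge} then provides common constants $\sigma,\gamma$.

\begin{lem}\label{comp}
Let the family be regular, $\theta_n\to\theta$ and $L_n\to\infty$ (the value $L_n=\infty$ is allowed). Let $\phi_n$ be $L_n$-profiles for $\DD_{\theta_n}$ with $\max_{t\le0}\phi_n=\sigma$. Then a subsequence converges in $C^1_{\rm loc}$ to a semi-wavefront for $\DD_\theta$. The limit is pushed if $c_\theta>2\sqrt{G_\theta(0)}$ and each $\phi_n$ either is pushed or vanishes at $-L_n$.
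\end{lem}
\begin{proof}
By Lemma \ref{edge}, $\phi_n(0)=\sigma$ and
\begin{equation}\label{dec}
\phi_n(t)\le\sigma e^{\gamma\max\{t,-L_n\}},\qquad t\le0.
\end{equation}
By (R4), the $w_n$ are locally bounded, so a subsequence converges in $C^1_{\rm loc}$ to a positive $\phi\le M$. Tightness gives $v_n\to N_\theta*\phi$. Hence $\phi$ is an $\infty$-profile, and so a semi-wavefront.

If $c_\theta>2\sqrt{G_\theta(0)}$, then \eqref{dec} and tightness give $t_1$ such that $G_{\theta_n}(v_n)\le c_{\theta_n}^2/4$ on $(-\infty,t_1]$ for all large $n$. Under the last assumption of the lemma, $w_n>c_{\theta_n}/2$ near $-L_n$. By (R2), $w_n\ge c_{\theta_n}/2$ on $(-L_n,t_1]$. Thus $w\ge c_\theta/2$ near $-\infty$, and $\phi$ is pushed by (R5). \qed
\end{proof}

\section{Existence of semi-wavefronts}
\subsection{A continuation principle}
\begin{prop}\label{cont}
Let the family $\DD_\theta$ be regular. Assume that $c_\theta>2\sqrt{G_\theta(0)}$ for all $\theta$ and that $c_1\ge2\sqrt{G_1^*}$. Then either $\DD_0$ has a semi-wavefront, or some $\DD_\theta$ has a pushed semi-wavefront.
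\end{prop}
\begin{proof}
Fix a large $L$. Let $X$ be the cone of non-negative functions in $C[-L,L]$, extended continuously by constants to $\R$. For $(\phi,\theta)\in X\times[0,1]$, put $a=G_\theta(N_\theta*\phi)$. Let $\Lambda$ be the principal eigenvalue of
\[
y''-c_\theta y'+(a+\Lambda)y=0,\qquad y(-L)=y'(L)=0.
\]
The substitution $y=e^{c_\theta t/2}z$ gives
\[
\Lambda=\min_{z(-L)=0,\ \|z\|_2=1}\Big\{\int_{-L}^L\Big(z'^2+\big(c_\theta^2/4-a\big)z^2\Big)dt+\frac{c_\theta}2z(L)^2\Big\}.
\]
So $\Lambda$ is continuous in $(\phi,\theta)$, and $\Lambda>c_\theta^2/4-G_\theta^*$. Now let $y$ solve
\[
y''-c_\theta y'+\big(a+\min\{\Lambda,0\}\big)y=0,\qquad y(L)=1,\quad y'(L)=0.
\]
If $\Lambda\le0$, then $y$ is the principal eigenfunction, so $y(-L)=0$ and $y>0$ on $(-L,L]$. If $\Lambda>0$, then $y>0$ on $[-L,L]$, since a zero of $y$ would produce a test function with value $0$.

Let $\Pi$ be the nearest-point projection of $\R$ onto $[0,1]$, and consider the continuous map
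\[
(\phi,\theta)\mapsto\Big(\frac{\sigma y}{\max_{[-L,0]}y},\ \Pi(\theta-\Lambda)\Big)
\]
of $X\times[0,1]$ into itself. The coefficients of the equation for $y$ are uniformly bounded. Hence the functions $y$ are bounded in $C^2$, and $|y(0)|+|y'(0)|$ is bounded away from zero. It follows that $\max_{[-L,0]}y$ is bounded away from zero and that the map has relatively compact range. Schauder's theorem gives a fixed point $(\phi,\theta)$.

If $\Lambda<0$ at this point, then $\theta=1$, which contradicts $\Lambda>c_1^2/4-G_1^*\ge0$. So $\Lambda\ge0$, and $\phi$ is an $L$-profile for $\DD_\theta$ with $\max_{t\le0}\phi=\sigma$. If $\Lambda>0$, then $\theta=0$. If $\Lambda=0$, then $\phi(-L)=0$. One of these two cases occurs along a sequence $L\to\infty$, and Lemma \ref{comp} completes the proof. \qed
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The measures $N_c$ depend weakly continuously on $c$, and $r(c)\to\infty$ as $c\uparrow c_+$. So there is a positive $c_\flat<c_+$ such that $(c,G,N_c)$ is a regular family on each compact interval of speeds in $[c_\flat,\infty)$. Under (B), we take $c_\flat=c_-$ instead.

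Put $\hat c=\max\{c_\flat,c_-\}$. By Lemma \ref{comp}, the set $\CC\cap[\hat c,\infty)$ is closed, and the speeds of pushed waves form a relatively closed subset of $(\hat c,\infty)$. This subset lies below $c_+$. Let $c^*$ be its largest element, or $c^*=\hat c$ if it is empty. Then $c^*\le c_+$, with strict inequality if $G(0)<G^*$.

Given $c>c^*$, apply Proposition \ref{cont} to the family whose speed runs from $c$ to $\max\{c,c_+\}$. This family has no pushed waves, so $c\in\CC$. By closedness, $c^*\in\CC$ as well. \qed

\section{Temporal kernels: proof of Theorem \ref{T2}}
For a temporal kernel, $N_c$ is carried by $[0,\infty)$. In particular, a bound $w\le\rho$ (or $w\ge\rho$) on $(-\infty,t]$ implies $v'\le\rho v$ (or $v'\ge\rho v$) on this half-line.

\subsection{Existence for $c\ge\cl$ under condition {\rm(B)}}
\begin{lem}\label{barr}
Suppose that either $N=\delta_0$, or $G$ is unimodal and $N$ is carried by $[0,\infty)$. Then \eqref{pr} has no pushed semi-wavefronts with $c>\cl$.
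\end{lem}
\begin{proof}
Let $\Phi$ be a semi-wavefront of the local equation with speed $\cl$. It would become negative if $\Phi'\le0$ at a point where $\Phi<1$. It would be unbounded if $\Phi'>0$ at a point where $\Phi\ge1$. Hence $\Phi\le1$, and $\Phi'/\Phi$ is a positive $C^1$ function $W_0$ of $u=\Phi\in(0,1)$, with
\begin{equation}\label{HR}
W_0+uW_0'+G/W_0=\cl,\qquad W_0(0+)\le\mu(\cl),\qquad W_0(1-)=0.
\end{equation}

If $G$ is unimodal, we modify $W_0$ to make it non-increasing. First, $W_0'<0$ at every point $u_1\ge u^*$. Otherwise $k=W_0(u_1)$ would satisfy $G\le\cl k-k^2$ on $[u_1,1]$, and \eqref{ric} would give $W_0\ge k$ on $[u_1,1)$. If $W_0'$ has zeros, let $u_1<u^*$ be the largest one, and replace $W_0$ on $(0,u_1]$ with the constant $W_0(u_1)$. Since $G\le G(u_1)$ on $[0,u_1]$, \eqref{HR} remains true with $\le$ in place of the first equality.

In both cases of the lemma, $W=W_0+\eps$ with a small $\eps>0$ satisfies
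\[
W+uW'+G/W<c,\qquad W(0+)<\mu(c),\qquad W\ge\eps.
\]
Suppose that $\phi$ is pushed. Let $(-\infty,t_1)$ be the maximal interval on which $v<1$ and $w>W(v)$. Since $w\ge\eps$ there, $t_1$ is finite.

Assume that $v(t_1)<1$, so that $w=W(v)$ at $t_1$. If $N=\delta_0$, then $v'=W(v)v$ at $t_1$. In the other case, $v$ increases on $(-\infty,t_1]$, so $w\ge W(v(t_1))$ on this half-line and $v'\ge W(v)v$ at $t_1$. Either way, $W'(v)v'\le vW(v)W'(v)$ at $t_1$, and therefore
\[
(w-W(v))'(t_1)\ge W\big(c-W-vW'-G/W\big)>0 .
\]
This is impossible. Thus $v(t_1)=1$ and $\phi'(t_1)>0$. For as long as $\phi'>0$ afterwards, we have $v\ge1$ and $\phi''\ge c\phi'$. Hence $\phi$ is unbounded, a contradiction. \qed
\end{proof}
Under (B), Theorem \ref{T1} and Lemma \ref{barr} give $[\cl,\infty)\subset\CC$. Equality holds for the local equation, by the definition of $\cl$.

\subsection{Existence for a single discrete delay}
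It remains to consider $N=\delta_h$, $h=c\tau>0$, with $G(+\infty)=-\infty$. The functions $G_m=\max\{G,-m\}$ are unimodal, satisfy (B), and have the same $\cl$ as $G$. So they admit semi-wavefronts for each $c\ge\cl$. By the next lemma, these waves solve the original equation when $m$ is large.

\begin{lem}\label{disc}
The semi-wavefronts for $(c,G_m,\delta_h)$ are bounded uniformly for all large $m$.
\end{lem}
\begin{proof}
\emph{Step 1: the shape of $\phi$.} The function $(e^{-ct}\phi')'$ has the sign of $\phi(t-h)-1$. If $\phi'(t)=0$ and $\phi-1$ had a constant strict sign on $(t-h,t)$, then $\phi$ would move away from $1$ monotonically and become negative or unbounded. So this cannot happen.

We claim that the critical points form a (possibly finite or empty) sequence $t_1<t_2<\cdots$ of alternating maxima above $1$ and minima below $1$. Moreover, the points $z_j\in(t_{j-1},t_j)$ with $\phi(z_j)=1$ satisfy
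\[
z_{j-1}<t_j-h<z_j\qquad(t_0=z_0=-\infty).
\]
Since $\phi'>0$ near $-\infty$, the preceding remark proves this for $j=1$. If it holds for $j$, then $v-1$ has a constant sign on $(t_j,z_j+h)$, so there is no critical point in $(t_j,z_j+h]$. The next critical point thus satisfies $t_{j+1}-h>z_j$. By the same remark, $(t_{j+1}-h,t_{j+1})$ contains $z_{j+1}$. The sign of $v(t_{j+1})-1$ then gives the stated type of $t_{j+1}$.

An eventually increasing profile is eventually at most $1$. As $t_j-z_j<h$, it therefore suffices to bound $w$ from above on $[z_j,t_j]$ for odd $j$. For $j=1$ this follows from (R4), since $v<1$ on $(-\infty,t_1]$. Let $j\ge3$. Below, the constants $C,U$ are independent of $m,j,\phi$.

\emph{Step 2: a point where $w$ and $v$ are controlled.} Choose $u_1>0$ such that $G\le c^2/4+1/(8h^2)$ on $[0,u_1]$, and put $J=\{t\in[z_j,t_j]:u_1\le v(t)\le1\}$. We may assume that $p=w-c/2$ exceeds $1/(2h)$ somewhere on $[z_j,t_j]$. It then falls from $1/(2h)$ to $0$ on a subinterval, where
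\[
-p'\le 3/(8h^2)+G^*\mathbf 1_J .
\]
Thus $|J|\ge1/(8hG^*)$. Since $J-h\subset[z_{j-1},z_j]$, Step 1 shows that $u_1\le\phi\le1$ on an interval $I\subset[z_{j-1},z_j]$ of length $1/(16hG^*)$.

The first and last thirds of $I$ contain points where $|\phi'|\le C$. Integrating \eqref{pr} between them and using $G_m\le G^*$, we get $\int|G_m(v)|\le C$, and so $|\phi'|\le C$ between these points. Hence there is $t'\in I$ with $|w(t')|\le C$ and $G_m(v(t'))\ge-C$. For large $m$, this gives $v(t')\le U$, where we take $U\ge1$.

\emph{Step 3.} If $t'-h\ge t_{j-2}$, then $v\le U$ on $[t',t_j]$ by Step 1. If $t'-h<t_{j-2}$, then $v\le U$ on $[t_{j-2},t']$, an interval shorter than $h$. In this case (R4) gives $w\ge-C$ there, so $\phi(t_{j-2})\le e^{Ch}$ and $v\le e^{Ch}$ on $[t',t_j]$. In both cases, (R4) bounds $w$ from above on $[t',t_j]\supset[z_j,t_j]$. \qed
\end{proof}

\subsection{Non-existence for $c<c_\infty$}
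We need two standard properties of $Q_c$.
\begin{itemize}
\item[(Q1)] If $P\in C^1(0,\infty)$ satisfies $\mu(c)uP'+P^2\le c^2/4-G(u)$, then $Q_c\ge0$.
\item[(Q2)] If $c>c_\infty$, then $\mu(c)^2z''+(G(e^s)-c^2/4)z=0$ has no non-zero solution in $L^2(\R)$.
\end{itemize}
For (Q1), put $u=e^s$, multiply by $z^2$ and integrate by parts. For (Q2), note that $Q_c(\zeta z)=\mu(c)^2\int\zeta'^2z^2$ for each cut-off function $\zeta$, whereas $Q_c\ge\frac14(c^2-c_\infty^2)\|\cdot\|_2^2$.

Let $\phi$ be a semi-wavefront with speed $c$. It suffices to prove that $Q_{\tilde c}\ge0$ for every $\tilde c>c$. Put $\tilde\mu=\mu(\tilde c)$ and $F=\tilde c^2/4-G$. Choose $u_0\in(0,u^*)$ with $F(u_0)>c^2/4-G(0)$. Set $P=\sqrt{F(u_0)}$ on $(0,u_0]$, and continue $P$ as the solution of
\[
\tilde\mu uP'=F-P^2
\]
on a maximal interval $[u_0,\hat u)$. If $\hat u=\infty$, then (Q1) applies. So suppose that $\hat u<\infty$, in which case $P(\hat u-)=-\infty$.

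\emph{The function $P$ is non-increasing.} Suppose that $P'(u_1)>0$, so that $k=P(u_1)$ satisfies $k^2<F(u_1)$. If $u_1\le u^*$, the level $k$ can be crossed only upwards on $[u_0,u_1]$, although $P(u_0)>k$. If $u_1>u^*$, then $F>k^2$ on $[u_1,\infty)$, so $P>k$ after $u_1$. Both cases are impossible.

Put $p=w-c/2$ and $V(t)=\max_{s\le t}v(s)$. We claim that
\begin{equation}\label{low}
V(t)<\hat u,\qquad p(t)<P(V(t)),\qquad t\in\R.
\end{equation}
By (R5), this holds as long as $V\le u_0$. If it fails later, there is a first $t_1$ with $p(t_1)=P(V_1)$, where $V_1=V(t_1)\in(u_0,\hat u)$. On $(-\infty,t_1]$ we have $w\le c/2+P(u_0)\le\tilde\mu$, and so $v'\le\tilde\mu v$. Thus
\[
p(t)<P(V(t))\le P\big(V_1e^{\tilde\mu(t-t_1)}\big),\qquad t<t_1,
\]
which yields $p'(t_1)\ge F(V_1)-p(t_1)^2$. Since $p'=c^2/4-G(v)-p^2$, we obtain $G(v(t_1))<G(V_1)$. Hence $v(t_1)<V_1$. By unimodality, $G(V_1)>G(0)$, so $V_1<1$.

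It follows that $V$ is constant near $t_1$, and therefore $p'(t_1)\ge0$. On the other hand, $v$ has decreased before $t_1$, so $w(t_2)<0$ for some $t_2\le t_1$. Since $G(v)>0$ on $(-\infty,t_1]$, equation \eqref{ric} gives $w<0$ and $w'<0$ on $[t_2,t_1]$. This contradiction proves \eqref{low}.

As $\sup v\ge1$, we have $\hat u\ge1$. Moreover, $P(1-)\le-\tilde c/2$. This is clear if $\hat u=1$, and otherwise it follows from $P(1)^2\ge F(1)=\tilde c^2/4$ and $P(1)\le P(u_0)<\tilde c/2$. Now \eqref{low} gives $\limsup_{t\to+\infty}w(t)<0$, which is impossible for a semi-wavefront.

\subsection{Optimality of $c_\infty$}
Let $c_\infty<c<c_+$. Take the temporal kernel with mass $\beta=e^{-\tau^2}$ at $s=0$ and mass $1-\beta$ at $s=\tau$. Then $N_c=\beta\delta_0+(1-\beta)\delta_h$, where $h=c\tau$. We claim that $c\in\CC$ for all large $\tau$.

Suppose that this fails along a sequence $\tau\to\infty$. Apply Proposition \ref{cont} with $G$ and $N=N_c$ fixed and the speed running from $c$ to $c_+$. It gives pushed waves $\phi$, whose speeds we may assume to converge to some $\hat c\ge c$. Put $\hat\mu=\mu(\hat c)$, and translate $\phi$ so that $0$ is the first point where $v=u^*$.

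By (R1), $w\ge\gamma$ and $v\le u^*e^{\gamma(t+T)}$ on $(-\infty,-T]$, with $\gamma,T$ independent of $\tau$. So $G(v)\to G(0)$ as $t\to-\infty$, uniformly in $\tau$. For each small $\eta>0$, there is then $t_\eta$ such that, for large $\tau$, the level $\hat\mu-\eta$ is crossed by $w$ only upwards on $(-\infty,t_\eta]$. The waves are pushed, so this and (R5) give
\begin{equation}\label{wmu}
|w-\hat\mu|\le\eta\quad\text{on }(-\infty,t_\eta]\quad\text{for large }\tau.
\end{equation}
Also, $w\le c_+$ on $(-\infty,0]$ by (R5), whence $\beta\phi\le2\beta u^*e^{c_+h}\to0$ there. By \eqref{wmu},
\[
(1-\beta)\phi(t-h)\to u^*e^{\hat\mu t}\quad\text{locally uniformly.}
\]
On each bounded interval $[0,t_3]$, the function $v$ is thus bounded for as long as $\beta\phi\le1$. Then $w$ is bounded above by (R4), so in fact $\beta\phi\to0$ on $[0,t_3]$. Consequently $v\to u^*e^{\hat\mu t}$ locally uniformly. Along a subsequence, $w$ converges to a solution $q$ of
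\[
q'=\hat cq-q^2-G(u^*e^{\hat\mu t}),\quad t\in\R,\qquad q(-\infty)=\hat\mu>\hat c/2 .
\]

Suppose that $q(t_3)>0$ at a point where $u^*e^{\hat\mu t_3}\ge3$. We know that $w\ge\gamma$ on $(-\infty,-T]$ and that $w$ is bounded on $[-T,t_3]$. Hence, for large $\tau$, we have $\phi\ge\phi(t_3-h)\ge2$ on $[t_3-h,t_3]$, and $\phi'(t_3)>0$. For as long as $\phi'>0$ afterwards, $v>1$ and $\phi''>c\phi'$. So $\phi$ is unbounded, which is false.

Thus $q\le0$ near $+\infty$, and $z=\exp\int_0^t(q-\hat c/2)$ decays exponentially at both ends. In the variable $s=\hat\mu t+\log u^*$, this function contradicts (Q2). The proof of Theorem \ref{T2} is complete. \qed

\subsection{Computation of $c_\infty$ in \eqref{ex}}\label{quad}
Put $\kappa=\sqrt{c^2/4-1}$ and $P(u)=\kappa-\sqrt d\,u$. For $G(u)=(1-u)(1+du)$, we find
\[
\mu(c)uP'+P^2-\big(c^2/4-G(u)\big)=\sqrt d\,\big(B-c/2-3\kappa\big)u .
\]
If $B\le1$, then (Q1) gives $Q_2\ge0$. If $B>1$, the right side vanishes for $c=(3\sqrt{B^2+8}-B)/4>2$, so $Q_c\ge0$. For this $c$, the equation in (Q2) has the $L^2$ solution $\exp\big((\kappa s-\sqrt d\,e^s)/\mu(c)\big)$, the ground state of a Morse potential. Hence $c=c_\infty$.

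\section{Disconnected sets of speeds}
\subsection{Proof of Theorem \ref{T3}}
We use a wide exponential kernel with narrow bumps. The wide part makes $v$ cross the zone of fast growth too slowly for a wave to exist. But when $c\in E$, one of the bumps of $N_c$ lies at the origin, and the leading edge of the wave obeys an almost local equation.

We may assume that $\eps<c_+$. Let $u^*$ be a maximum point of $G$, and take $\gamma,T$ from (R1) with $g=\min_{[0,u^*]}G$ and $\bar c=c_+$. Choose $u_1\in(0,u^*)$ and $\eta>0$ such that
\[
G\ge(c_+-\eps)^2/4+\eta\quad\text{on }[u_1,u^*].
\]
Put $\ell=\pi/\sqrt\eta$, and fix $\alpha\in(0,\gamma/2]$ with $u^*e^{-\alpha\ell}>u_1$. Let $\chi$ be a smooth even probability density supported in $[-1,1]$, and let $\chi_\tau(y)=\tau\chi(\tau y)$. We define
\[
k(y)=Z^{-1}e^{-\alpha|y|}\Big(1+\tau\sum_{\xi\in E,\ \pm}\chi_\tau(y\pm\xi\tau)\Big),
\]
where $Z$ normalizes the integral. Then $N_c$ has the density
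\begin{equation}\label{dens}
k(s-c\tau)=\nu\,b(s)\Big(1+\tau\sum_{\xi\in E,\ \pm}\chi_\tau\big(s-(c\pm\xi)\tau\big)\Big),
\end{equation}
with $\nu=Z^{-1}e^{-\alpha c\tau}$ and $b(s)=e^{\alpha c\tau-\alpha|s-c\tau|}$. Note that $b(s)\le e^{\alpha s}$, with equality for $s\le c\tau$, and that $b(s+t)\ge e^{-\alpha|t|}b(s)$.

Let $c,\tilde c\in[c_-,c_+]$, and let $\phi$ be a semi-wavefront for $(\tilde c,G,N_c)$. Translate it so that $0$ is the first point where $v=u^*$. By (R1), $w\ge\gamma$ on $(-\infty,-T]$. Lemma \ref{bound}(ii) with $r=c_-/(4G^*)$ then gives
\begin{equation}\label{est}
\phi(t)\le\frac{C\min\{1,e^{\gamma t}\}}{N_c([-r,r])},\qquad t\in\R.
\end{equation}
Here and below, $C$ is independent of $\tau,c,\tilde c,\phi$. Since $\gamma\ge2\alpha$, we also have
\begin{equation}\label{key}
b(s)\min\{1,e^{\gamma(t-s)}\}\le e^{\gamma t_+}e^{-\alpha|s|},\qquad t_+=\max\{t,0\}.
\end{equation}

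\emph{Step 1: the excluded speeds.} Suppose that $\tilde c=c\le c_+-\eps$ and $\operatorname{dist}(c,E)\ge\eps$. For large $\tau$, we have $N_c([-r,r])\ge\nu r$, and all bumps in \eqref{dens} are centred at distance at least $\min\{\eps,c_-\}\tau$ from $0$. By \eqref{est} and \eqref{key}, their contribution to $v(0)$ is at most
\[
C\tau e^{-\alpha\min\{\eps,c_-\}\tau}.
\]
So the remaining part $v_b=\nu\,b*\phi$ satisfies $v_b(0)\ge u^*-o(1)$ as $\tau\to\infty$, uniformly in $c$. Since $v(t)\ge v_b(t)\ge e^{-\alpha|t|}v_b(0)$, we obtain $u_1\le v\le u^*$ on $[-\ell,0]$ for large $\tau$. This contradicts (R3). If $E=\emptyset$, then $v=v_b$, and the argument also works for $\tau=0$.

\emph{Step 2: the prescribed speeds.} Let $c\in E$, and suppose that $c\notin\CC$ along a sequence $\tau\to\infty$. Apply Proposition \ref{cont} with $G$ and $N=N_c$ fixed; the family is regular because $k>0$. We obtain pushed waves $\phi$ with speeds $\tilde c\in[c,c_+]$, and we may assume that $\tilde c\to\hat c$.

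Now exactly one bump is centred at $0$, so $N_c([-r,r])\ge\nu\tau/2$ for large $\tau$. The function $\psi=\nu\tau\phi$ therefore satisfies $\psi\le C\min\{1,e^{\gamma t}\}$. The other bumps lie at distances of order $\tau$ from $0$. By \eqref{dens} and \eqref{key},
\begin{equation}\label{loc}
v(t)=\int\psi(t-s)e^{\alpha s}\chi_\tau(s)\,ds+O\big(e^{\gamma t_+}/\tau\big),\qquad t\in\R.
\end{equation}
Thus $v$ is locally bounded, and so is $w=\psi'/\psi$ by (R4). Along a subsequence, $\psi\to\Psi$ in $C^1_{\rm loc}$, and $v\to\Psi$ by \eqref{loc}. The limit is a positive bounded solution of
\[
\Psi''-\hat c\Psi'+\Psi G(\Psi)=0,\qquad \Psi(0)=u^*,\quad \Psi(-\infty)=0.
\]
By Lemma \ref{edge}, it is a semi-wavefront.

Since $c>c_-$, \eqref{loc} gives $t_1$ such that $G(v)\le c^2/4$ on $(-\infty,t_1]$ for all large $\tau$. By (R2), $w\ge\tilde c/2$ there, so $\Psi$ is pushed. As $\hat c\ge c>\cl$, this contradicts Lemma \ref{barr}.

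Since $E$ is finite, both steps apply to all sufficiently large $\tau$. \qed

\subsection{Proof of Theorem \ref{T4}}
Here a small distant part of the kernel makes $v$ reproduce a KPP front far ahead of the front itself. Faster KPP fronts are flatter, so this copy spends more time in a narrow zone where $G$ is large.

Fix smooth functions $f,H,S$ with the following properties:
\begin{itemize}
\item $f\le1$ is bounded, satisfies \eqref{Mo}, equals $1$ on $[0,1/2]$, and has $f'(1)<0$;
\item $1/10\le H\le1$, with $H=1/10$ on $[0,1/4]$ and $H=1$ on $[1/2,\infty)$;
\item $S\ge0$ is supported in $[0,1/10]$, and $\int S=3/2$.
\end{itemize}
For small $x_0,\eps>0$ and $\theta\in[0,1]$, put $x_1=x_0e^{1/10}$ and
\begin{gather*}
\Gamma_\theta(x)=H(x)+(1-\theta)S\big(\log(x/x_0)\big),\qquad G_\theta(u)=f(u)\Gamma_\theta(u/\eps),\\
N=\chi_{1/\eps}*\big((1-2\eps)\delta_0+\eps\delta_{1/\eps}+\eps\delta_{-1/\eps}\big).
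\end{gather*}
Let $c\in\{2,5/2\}$. For small $\eps$, Lemmas \ref{R}--\ref{edge} (with $R=1$) give constants $M,\omega,\gamma$ and $\sigma<1/4$ which do not depend on $\eps,x_0,\theta$. Every semi-wavefront for $(c,G_\theta,N)$, normalized by $\phi(0)=\sigma$, satisfies
\begin{equation}\label{unif}
\phi\le M,\quad |w|\le\omega\ \text{ on }\R;\qquad w\ge\gamma\ \text{ on }(-\infty,0];\qquad \phi\ge\sigma\ \text{ on }[0,\infty).
\end{equation}

By the classical KPP theory \cite{KPP,HR}, the equation $\Phi''-c\Phi'+\Phi f(\Phi)=0$ has a unique semi-wavefront with $\Phi(0)=\sigma$. It is increasing, and $\Phi'/\Phi$ tends at $-\infty$ to $1$ if $c=2$ and to $1/2$ if $c=5/2$. Let $t_0<t_1<t_2$ be the points where $\Phi$ equals $x_0$, $x_1$, $1/4$, and put
\[
I=\int_{t_0}^{t_1}S\big(\log(\Phi/x_0)\big)dt .
\]
As $x_0\to0$, we have $t_2-t_1\to\infty$. The pair $(t_1-t_0,I)$ tends to $(1/10,3/2)$ for $c=2$ and to $(1/5,3)$ for $c=5/2$. We fix $x_0$ so small that $x_1<\sigma$, that $t_1-t_0<1/4$ for both speeds, and that:
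\begin{itemize}
\item[(a)] for $c=5/2$, $I>2.9$;
\item[(b)] for $c=2$, $I<1.55$, and the solution of $q'=2q-q^2-1/10$, $q(t_2)=1$, satisfies $q(t_1)<0.1$.
\end{itemize}
The last requirement can be met because this solution tends to $1-\sqrt{0.9}<0.06$ at $-\infty$.

Now take semi-wavefronts $\phi$ along a sequence $\eps\to0$, with the parameters $\theta$ converging. By \eqref{unif}, $v-\phi\to0$ uniformly, and $G_\theta(v)=f(v)$ on each compact set for small $\eps$. Hence $\phi\to\Phi$ locally uniformly. Since $\phi\le\sigma e^{\gamma t}$ for $t\le0$, we also have
\begin{equation}\label{copy}
\eps^{-1}v(t-1/\eps)\to\Phi(t)\quad\text{uniformly on each half-line }(-\infty,t'].
\end{equation}
Along a subsequence, $w(t-1/\eps)$ thus converges to a bounded positive solution of
\[
q'=q(c-q)-\Gamma_\theta(\Phi(t)),\qquad t\in\R.
\]
Boundedness at $-\infty$ forces $q\le c$.

Let $c=5/2$ and $\theta=0$. Integrating over $[t_0,t_1]$ and using (a), we get
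\[
q(t_0)\ge I-(t_1-t_0)c^2/4>2.9-25/64>c,
\]
a contradiction. So $(5/2,G_0,N)$ has no semi-wavefront when $\eps$ is small.

Let $c=2$, and suppose that the waves are pushed. For each $t'<t_0$ and small $\eps$, \eqref{copy} gives $G_\theta(v)=1/10$ on $(-\infty,t'-1/\eps]$. On this half-line, $w$ must equal its limit $1+\sqrt{0.9}$. Hence $q(t_0)>1.9$.

On the other hand, $t_2>0$, so \eqref{unif} gives $v\ge\eps\sigma>\eps x_1$ on $[t_2-1/\eps,\infty)$. There $G_\theta(v)\le1$, so $w<1$ by (R2) and the boundedness of $\phi$. Thus $q(t_2)\le1$. By (b), $q(t_1)<0.1$, and
\[
q(t_0)\le q(t_1)+I+(t_1-t_0)/10<1.7,
\]
again a contradiction.

So, for small $\eps$, the regular family $(2,G_\theta,N)$ has no pushed waves. Since $G_\theta(0)=1/10$ and $G_1^*=1$, Proposition \ref{cont} gives a semi-wavefront for $(2,G_0,N)$. The theorem holds with $G=G_0$ and the spatial kernel $N$. \qed

\end{document}
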